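\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem*{thmA}{Theorems \ref{thm:AutStar} and \ref{thm:Lattice}}
\newtheorem*{thmB}{Theorem \ref{thm:Homeo}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{qst*}{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textnormal{(\theenumi)}}

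\begin{document}

\title[On transitive isometric actions]
{On transitive isometric actions of $\Aut^*(\mu)$ and $\Homeo^+[0,1]$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Ben Yaacov showed, using the model theory of metric structures, that neither $\Aut^*(\mu)$ nor $\Homeo^+[0,1]$ has a continuous, isometric and transitive action on a complete metric space with more than one point.
  We give a short proof of both results, which uses only transformations of small support and the open mapping theorem of Effros.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This note concerns the solution, by Itaï \textsc{Ben Yaacov} \cite{BY}, of a problem of Julien \textsc{Melleray}.

\begin{qst*}
  Can a non-trivial Polish group, preferably a Roelcke-precompact one, be such that all its continuous, isometric and transitive actions on complete metric spaces are trivial?
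\end{qst*}

Completeness is essential, since a Polish group acts transitively on itself, preserving a left-invariant distance.
As explained in \cite{BY}, a Roelcke-precompact example yields an $\aleph_0$-categorical metric structure none of whose presentations is exactly homogeneous.
Two examples are given there, and our purpose is to prove the corresponding theorems by elementary means.
The first is the main theorem of \cite{BY}.

\begin{thmA}
  Let $\mu$ be the Lebesgue measure on $[0,1]$, and $\Aut^*(\mu)$ the group of transformations that preserve its measure class.
  If $\Aut^*(\mu)$ acts continuously, isometrically and transitively on a complete metric space $X$, then $X$ is a singleton.

  Moreover, for each $1 \leq p < \infty$ the topological group $\Aut^*(\mu)$ is naturally isomorphic to the automorphism group of the Banach lattice $L_p(\mu)$, and it is Polish and Roelcke-precompact.
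\end{thmA}

\begin{thmB}
  If $\Homeo^+[0,1]$ acts continuously, isometrically and transitively on a complete metric space $X$, then $X$ is a singleton.
\end{thmB}

The proofs in \cite{BY}, which are the only earlier ones we know of, view $X$ as a set of imaginaries in an $\aleph_0$-categorical structure, and then eliminate imaginaries.
For $\Aut^*(\mu)$ this calls on the stability of atomless $L_p$ lattices, on a description of their canonical bases, and on the preservation of $\aleph_0$-categoricity when an algebraic closure is named.
For $\Homeo^+[0,1]$ it calls on a classification of the definable pseudo-distances on the left completion.
Those results are neither used nor reproved here.

We work instead with the stabiliser $H$ of one point, and with the groups $G_A$ of transformations supported in a set $A \subseteq [0,1]$.
Completeness provides a point for which $H$ contains $G_A$ for some interval $A$ (Lemma~\ref{lem:FixedPoint}).
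The sets with this property must then cover $[0,1]$.
Otherwise, a very small transformation would push a piece of the uncovered part into $A$, and $G_A$ would inflate that piece at no cost, against Effros's theorem (Lemma~\ref{lem:Continuity}).
Once they cover, an approximation argument gives $H = G$.
Roelcke-precompactness plays no part in this, and we prove it separately in Section~\ref{sec:Lattice}.

Several of the ingredients have precedents.
The obstruction in \cite[Section~2]{BY} is already the contrast between functions with and without full support.
Our Lemma~\ref{lem:Continuity} is a form of the condition on stabilisers obtained in \cite[Section~5]{BY}, where Effros's theorem is used to describe transitive actions in general.
The sequence built in Lemma~\ref{lem:FixedPoint} is of the kind that shows, after Dieudonné \cite{Dieudonne}, that $\Homeo^+[0,1]$ is not complete in its one-sided uniformities.
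Conjugating an element towards the identity by members of a stabiliser is Mautner's device \cite{Mautner} (see also \cite{BG}).
The groups $G_A$ are a standard tool, used for instance by Kallman \cite{Kallman} and Le Maître \cite{LM}.
The plan of first finding one such group inside a closed subgroup, and then enlarging it, appears for homeomorphism groups, under other hypotheses, in Chen and Mann \cite{CM}.

\section{Supports and stabilisers}
\label{sec:Supports}

We start by recalling the two groups.
The group $\Homeo^+[0,1]$ of increasing homeomorphisms of $[0,1]$ is Polish for uniform convergence.
The group $\Aut^*(\mu)$ consists of the bi-measurable bijections of $[0,1]$ that preserve null sets in both directions, up to equality almost everywhere.
When dealing with it, all sets are measurable and are considered modulo null sets.
It acts on $L_p(\mu)$, for $1 \leq p < \infty$, by the linear isometries
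\begin{gather*}
  g \cdot_p f = \left( \frac{d g_* \mu}{d\mu} \right)^{1/p} f \circ g^{-1},
\end{gather*}
and carries the topology of point-wise convergence on $L_p(\mu)$.
It is classical that this topology is Polish and independent of $p$ (see \cite{DS}, or Section~\ref{sec:Lattice}, which does not rely on what precedes it).

\begin{dfn}
  As in \cite{BY}, a \emph{complete $G$-space} is a non-empty complete metric space $(X,d)$ with a continuous isometric action of the topological group $G$.

  When $G$ is one of our two groups and $A \subseteq [0,1]$ is measurable, $G_A$ denotes the subgroup of all $g \in G$ that are the identity outside $A$.
  Notice that $g G_A g^{-1} = G_{gA}$.
\end{dfn}

Elements of small support are close to the identity.
Indeed, for $g \in G_A$ we have $\|g - \id\|_\infty \leq \mu(A)$ in $\Homeo^+[0,1]$, while in $\Aut^*(\mu)$ we have
\begin{gather*}
  \|g \cdot_p f - f\|_p = \|g \cdot_p (f \bone_A) - f \bone_A\|_p \leq 2 \|f \bone_A\|_p.
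\end{gather*}
Therefore, for every point $x$ of a complete $G$-space and every $\varepsilon > 0$, there exists $0 < \delta < 1$ such that
\begin{gather}
  \label{eq:Small}
  \mu(A) < \delta \text{ and } g \in G_A \quad \Longrightarrow \quad d(gx,x) < \varepsilon.
\end{gather}

\begin{lem}
  \label{lem:FixedPoint}
  Let $G$ be $\Aut^*(\mu)$ or $\Homeo^+[0,1]$.
  Every complete $G$-space $X$ contains a point fixed by $G_{[0,a]}$ for some $a > 0$.
\end{lem}
\begin{proof}
  Fix $y \in X$.
  By \eqref{eq:Small}, there are $1 > a_0 > a_1 > \dots > 0$ such that $d(gy,y) < 2^{-n}$ for all $g \in G_{[0,a_n]}$.
  Let $s_n \in G_{[0,a_n]}$ be an increasing piecewise linear homeomorphism sending $a_{n+2}$ to $a_{n+1}$.
  Put $g_n = s_0 \cdots s_{n-1}$, so $g_n(a_{n+1}) = a_1$.
  Since $d(g_{n+1} y, g_n y) = d(s_n y, y) < 2^{-n}$, the sequence $g_n y$ converges to some $x \in X$.
  If $h \in G_{[0,a_1]}$, then $g_n^{-1} h g_n \in G_{[0,a_{n+1}]}$, so $d(h g_n y, g_n y) < 2^{-n-1}$.
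  In the limit, $hx = x$.
\end{proof}

\begin{fct}[Effros \cite{Effros}, see also {\cite[Theorem~1.1]{vM}}]
  \label{fct:Effros}
  If a Polish group $G$ acts continuously and transitively on a Polish space $X$, then the map $g \mapsto gx$ is open for every $x \in X$.
\end{fct}

\begin{lem}
  \label{lem:Continuity}
  Let $G$ be a Polish group, $X$ a transitive complete $G$-space, and $H$ the stabiliser of $x \in X$.
  Let $\varphi\colon G \rightarrow \bR$ be continuous, with $\varphi(gh) = \varphi(g)$ for all $g \in G$ and $h \in H$.
  If $v_n \rightarrow 1$ in $G$ and $h_n \in H$ are arbitrary, then $\varphi(h_n v_n) \rightarrow \varphi(1)$.
\end{lem}
\begin{proof}
  The space $X = Gx$ is separable, hence Polish.
  By Fact~\ref{fct:Effros}, the well-defined function $gx \mapsto \varphi(g)$ is continuous on $X$.
  It remains to observe that $d(h_n v_n x, x) = d(v_n x, x) \rightarrow 0$.
\end{proof}

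\section{Transitive actions of $\Aut^*(\mu)$}
\label{sec:AutStar}

In this section $G = \Aut^*(\mu)$.
By the isomorphism theorem for measures \cite[Theorem~17.41]{Kechris}, any two non-null subsets of $[0,1]$ are related by a measure-class-preserving bijection.
This has two immediate consequences.

\begin{fct}
  \label{fct:Flexible}
  Let $B \subseteq A$ be non-null sets.
  \begin{enumerate}
  \item \label{item:Extend}
    If $B' \subseteq A$ and both $A \setminus B$ and $A \setminus B'$ are non-null, then every measure-class-preserving bijection $B \rightarrow B'$ extends to a member of $G_A$.
  \item \label{item:Inflate}
    We have $\sup_{h \in G_A} \mu(hB) = \mu(A)$.
  \end{enumerate}
\end{fct}
\begin{proof}
  For (\ref{item:Extend}), match $A \setminus B$ with $A \setminus B'$.
  For (\ref{item:Inflate}) we may assume that $B \neq A$, and apply (\ref{item:Extend}) to a set $B'$ of measure slightly less than $\mu(A)$.
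\end{proof}

\begin{thm}
  \label{thm:AutStar}
  A complete $\Aut^*(\mu)$-space on which the action is transitive has only one point.
\end{thm}
\begin{proof}
  Let $X$ be such a space.
  By Lemma~\ref{lem:FixedPoint}, the stabiliser $H$ of some $x \in X$ contains $G_A$ for a non-null set $A$.
  The family $\cA = \{ B : G_B \subseteq H \}$ is closed under taking subsets, and is $H$-invariant since $h G_B h^{-1} = G_{hB}$.
  Let $C$ be the complement of its essential union, i.e., of its supremum in the measure algebra.
  Then $C$ is $H$-invariant and disjoint from $A$.

  \emph{We show first that $C$ is null.}
  If not, choose non-null sets $B_n \subseteq A$ and $C_n \subseteq C$ whose measures tend to zero, and let $v_n \in G_{B_n \cup C_n}$ exchange them, so $v_n \rightarrow 1$.
  By Fact~\ref{fct:Flexible}(\ref{item:Inflate}) there are $h_n \in G_A \subseteq H$ with $\mu(h_n B_n) \geq \mu(A)/2$.
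  Now $h_n v_n C$ is the disjoint union of $C \setminus C_n$ and $h_n B_n$, so
  \begin{gather*}
    \liminf_n \mu(h_n v_n C) \geq \mu(C) + \mu(A)/2.
  \end{gather*}
  This contradicts Lemma~\ref{lem:Continuity}, applied to the continuous function $\varphi(g) = \mu(gC) = \int_C g^{-1} \cdot_1 \bone \, d\mu$.

  \emph{We deduce that $H = G$.}
  Let $g \in G$ and $\varepsilon > 0$, and let $\delta$ be as in \eqref{eq:Small}.
  Since $C$ is null, there are disjoint non-null sets $A_1, \dots, A_k \in \cA$ of total measure greater than $1 - \delta$.
  Choose a set $B$ that meets each $A_i$ in positive measure and is so small that $\mu(B \cup gB) < \delta$.
  By Fact~\ref{fct:Flexible}(\ref{item:Extend}), applied in a set slightly larger than $B \cup gB$, there is $s \in G$ that agrees with $g$ on $B$ and is supported in a set of measure less than $\delta$.
  By Fact~\ref{fct:Flexible}(\ref{item:Inflate}), applied in each $A_i$, there is $h \in G_{A_1} \cdots G_{A_k} \subseteq H$ with $\mu(hB) > 1 - \delta$.
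  Then $r = h s^{-1} g h^{-1}$ is the identity on $hB$, so it too is supported in a set of measure less than $\delta$.
  Since $g = s h^{-1} r h$ and $hx = x$, we obtain from \eqref{eq:Small} that
  \begin{gather*}
    d(gx,x) \leq d(sx,x) + d(rx,x) < 2\varepsilon.
  \end{gather*}
  As $\varepsilon$ is arbitrary, $gx = x$.
  Thus $X = Gx = \{x\}$.
\end{proof}

\begin{rmk}
  The measure-preserving group $\Aut(\mu)$ does act transitively on the complete space of sets of measure $1/2$.
  What it lacks is the ability to inflate a small set, which we used both in Lemma~\ref{lem:FixedPoint} and through Fact~\ref{fct:Flexible}(\ref{item:Inflate}).
\end{rmk}

\section{Transitive actions of $\Homeo^+[0,1]$}
\label{sec:Homeo}

For $G = \Homeo^+[0,1]$ the argument is shorter still, since initial intervals suffice.

\begin{thm}
  \label{thm:Homeo}
  A complete $\Homeo^+[0,1]$-space on which the action is transitive has only one point.
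\end{thm}
\begin{proof}
  Let $X$ be such a space.
  By Lemma~\ref{lem:FixedPoint}, there is $x \in X$ whose stabiliser $H$ satisfies
  \begin{gather*}
    b = \sup \, \bigl\{ t \in [0,1] : G_{[0,t]} \subseteq H \bigr\} > 0.
  \end{gather*}
  Since $h G_{[0,t]} h^{-1} = G_{[0,h(t)]}$, every $h \in H$ fixes $b$.

  Assume that $b < 1$.
  Choose $v_n \rightarrow 1$ and $t_n$ with $v_n(b) < t_n < b$, and then $h_n \in G_{[0,t_n]} \subseteq H$ with $h_n v_n(b) < b/2$.
  This contradicts Lemma~\ref{lem:Continuity}, applied to $\varphi(g) = g(b)$.

  Therefore $b = 1$, so $H$ contains every homeomorphism that is the identity near $1$.
  For $g \in G$ and $t < 1$, some such homeomorphism agrees with $g$ on $[0,t]$, and it is within $1 - g(t)$ of $g$.
  Thus the closed subgroup $H$ is dense, so $H = G$ and $X = \{x\}$.
\end{proof}

\section{The group $\Aut^*(\mu)$ and the Banach lattices $L_p(\mu)$}
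\label{sec:Lattice}

We conclude with the remaining assertions of the main theorem of \cite{BY}.
The first item below is classical, and goes back to Banach's description of the isometries of $L_p$.
The second is deduced in \cite{BY} from the $\aleph_0$-categoricity of $L_p(\mu)$.
We check it by hand, following the usual passage from approximately oligomorphic actions to Roelcke-precompactness (see \cite{BYT}).

\begin{thm}
  \label{thm:Lattice}
  Let $G = \Aut^*(\mu)$.
  \begin{enumerate}
  \item For each $1 \leq p < \infty$, the action $\cdot_p$ identifies $G$ with the group of isometric lattice automorphisms of $L_p(\mu)$.
    The resulting topology of point-wise convergence is Polish, and is the same for all $p$.
  \item The group $G$ is Roelcke-precompact: for every neighbourhood $U$ of $1$ there is a finite set $F$ such that $G = UFU$.
  \end{enumerate}
\end{thm}
\begin{proof}
  The action $\cdot_p$ is by isometric lattice automorphisms, and it is faithful since $g \cdot_p \bone_A$ has support $gA$.
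  Conversely, let $T$ be such an automorphism.
  It permutes the bands $L_p(A)$, and so induces a Boolean automorphism of the measure algebra.
  Every such automorphism comes from some $g \in G$ \cite[Section~15.C]{Kechris}.
  Then $S = g^{-1} T$ preserves every band, whence $S \bone_A = \bone_A \cdot S \bone$ and $\int_A (S \bone)^p \, d\mu = \mu(A)$ for all $A$.
  It follows that $S \bone = \bone$ and $S = \id$.
  The lattice automorphisms form a closed subgroup of the Polish group of linear isometries of $L_p(\mu)$.
  Finally, the Mazur map $f \mapsto \sgn(f) |f|^p$ is a homeomorphism $L_p(\mu) \rightarrow L_1(\mu)$ that carries $\cdot_p$ to $\cdot_1$, so the topologies agree.

  For the second item, let $G$ act diagonally on $L_1(\mu)^n$, equipped with the maximum norm.
  We claim that for all $n$, $M$ and $\varepsilon > 0$ there is a finite set $Q \subseteq L_1(\mu)^n$ such that the orbit of each tuple $f$ of norm at most $M$ comes within $\varepsilon$ of $Q$.
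  Indeed, let $w = \bone + \sum_i |f_i|$.
  The transformation $t \mapsto \int_0^t w \big/ \int_0^1 w$ belongs to $G$ and sends $w$ to the constant $\|w\|_1$, so we may assume that $|f_i| \leq 1 + nM$ for all $i$.
  Rounding, we approximate $f$ within $\varepsilon/2$ by a tuple with values in a finite set $E \subseteq \bR^n$ that depends only on $n$, $M$ and $\varepsilon$.
  After a measure-preserving transformation, the level sets of this tuple are intervals.
  The $E$-valued tuples whose level sets are intervals form a compact set, and the claim follows.

  We may assume that $U = \bigl\{ u \in G : \|uf - f\| < \varepsilon \bigr\}$ for some tuple $f$, so $U = U^{-1}$.
  Apply the claim, with $\varepsilon/2$, to the tuples $(f,gf)$ for $g \in G$.
  This splits $G$ into finitely many classes such that, for $g$ and $g'$ in the same class, some $u \in G$ satisfies $\|uf - f\| < \varepsilon$ and $\|ugf - g'f\| < \varepsilon$.
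  In other words, $u \in U$ and $g'^{-1} u g \in U$, so $g \in U g' U$.
  Let $F$ consist of one member of each class.
\end{proof}

\end{document}
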